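\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Gb}{\bar{\mathcal{G}}}
\newcommand{\Gd}{\mathcal{G}^*_{\text{dist}}}
\newcommand{\ATT}{\text{ATT}}
\newcommand{\obs}{\text{obs}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{innerass}{Assumption}
\newenvironment{namedassumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

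\title{\textbf{Only Close Comparisons: An Impossibility Theorem for Robust Causal Inference with Panel Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which panel data identification strategies remain valid, as random assignment does, when the outcome is monotonically recoded, when it is measured with classical error, and when independent units are combined into larger ones. A strategy can be any restriction on the joint distribution of untreated outcomes, with any number of groups and periods. We prove a zero-one law. Either a strategy with these three properties implies that the counterfactual distribution equals the outcome distribution of some untreated group and period, or there are data for which it gives almost nothing beyond the no-assumptions bounds. If it also accommodates time effects and outcome dynamics, it can identify the $\ATT$ only through a comparison group that has the treated group's distribution of outcome histories. In this sense the ``close comparison groups'' of Callaway, Dyal, Sant'Anna and Tsyawo (2025) are necessary. We also classify the bounds that are available without such a group, and we determine how close an imperfect comparison must be.
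\end{abstract}

\section{Introduction}

An argument that treatment was as good as randomly assigned does not refer to the way the outcome is recorded. It applies to earnings, to log earnings and to an indicator of poverty. It applies to a noisy survey report, and to households as well as individuals. The assumptions used with panel data lack this property. Parallel trends can hold in levels and fail in logs. Change-in-changes is free of the choice of scale, but can hold for individuals and fail for households. Lagged outcome unconfoundedness can hold for the true outcome and fail for a noisy measure of it. These are concrete reasons why panel methods are regarded as model-based.

Callaway, Dyal, Sant'Anna and Tsyawo (2025) respond by looking for settings in which no adjustment is needed. They show that many identification strategies agree when there is a \textit{close comparison group}, whose pre-treatment outcomes are distributed like those of the treated group, and they give parallel results under \textit{time homogeneity}. They name the need for such a group as the main drawback of their approach. This leaves a basic question open. Could some other strategy, perhaps one that exploits many periods and the serial dependence in the panel, adjust for real differences between groups and still be as robust as an experiment?

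We show that the answer is no. We let an identification strategy be an arbitrary set of distributions for untreated outcomes, and call it \textit{invariant} if it is closed under monotone recoding, adding normal measurement error, and summing two independent units. Theorem~\ref{thm:main} says that invariant strategies are of two kinds. The first kind always equates the counterfactual distribution with that of one observed group and period. For the second kind, there are observationally equivalent distributions whose $\ATT$s fill almost all of the no-assumptions bounds. It follows that an invariant strategy that identifies the $\ATT$ must rely on a close comparison group if it allows time effects and dynamics, must rely on time homogeneity if it allows group effects, and cannot allow both group and time effects.

Two further results concern the natural ways around this conclusion. The first is to settle for bounds. Theorem~\ref{thm:bounds} shows that a strategy that is valid in levels, in logs, and for sums of independent outcomes can restrict the group-period distributions, up to closure, only through stochastic dominance. If it does not rank the counterfactual against any observed distribution, valid confidence intervals are uninformative at every continuous distribution that it allows. The second is to settle for an approximate match. Theorem~\ref{thm:close} shows that, for outcomes built from $m$ independent units, the nearest observed distribution is an accurate guide when its distance from the counterfactual is much less than $m^{-1/2}$, and that no method is reliable when the distance is much greater.

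\subsubsection*{Related Work}

The closest earlier result is due to Roth and Sant'Anna (2023). Building on the scale invariance requirement of Athey and Imbens (2006), they show that parallel trends holds for all strictly monotone transformations exactly when the untreated distributions mix a randomized component with a stationary one. Ghanem, Sant'Anna and W\"uthrich (2022) characterize when parallel trends is robust to the selection mechanism. Those characterizations concern one assumption, and the results of Callaway et al.\ (2025) concern a list of seven. Ours range over all restrictions on untreated outcomes. Recent proposals that weaken parallel trends include Ishimaru (2026), who uses completeness conditions, Wang and Xu (2026), who use a dynamic factor model, and Ryu (2026), who uses a family of Box--Cox transformations. Our results limit how robust proposals of this kind can become.

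The suspicion that no adjustment for pre-existing differences can be generally trusted goes back at least to Lord (1967). Daw and Hatfield (2018) discuss the role of noise, Bond and Lang (2013) discuss the role of scale, and Chen and Roth (2024) prove an impossibility result about the choice of target parameter. The bounds in Section~\ref{sec:bounds} are of the type studied by Manski and Pepper (2000).

Mathematically, the nearest ancestors of Theorem~\ref{thm:main} concern opinion pooling. Rules for combining probability distributions that commute with coarsening are linear (McConway 1981), and those that also preserve independence are dictatorial (Lehrer and Wagner 1983; Genest and Wagner 1987). Proposition~\ref{prop:affine} adapts this two-step idea. Those theorems concern rules defined on all profiles of distributions. We assume no such domain: one distribution is enough to generate the impossibility. We also let the researcher observe joint distributions over time, which makes the data a nonlinear function of the recoding and calls for a different argument.

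\section{Setup}

\subsection{Notation and Assumptions}

There are $T$ periods and a finite set of groups $\mathcal{G}$. Group 1 is treated from period $t^*\in\{2,\ldots,T\}$ onward, and $\Gb=\mathcal{G}\setminus\{1\}$ is the non-empty set of comparison groups. Write $G_i$ for the group of unit $i$, $Y_{it}$ for its outcome, and $Y_{it}(0)$ for its untreated potential outcome.

\begin{assumption}[Sampling]\label{ass:sampling}
The researcher has $n$ independent draws of $(G,Y_1,\ldots,Y_T)$. Group shares are fixed and positive, and outcomes have finite means.
\end{assumption}

\begin{assumption}[Treatment]\label{ass:treatment}
$Y_{it}=Y_{it}(0)$ unless $G_i=1$ and $t\ge t^*$. Treated outcomes are unrestricted.
\end{assumption}

Assumptions~\ref{ass:sampling} and~\ref{ass:treatment} describe the usual pre/post design and are in force throughout. A \textit{cell} is a pair $c=(g,t)$. The \textit{observed cells} are those with $g\in\Gb$ or $t<t^*$. We denote the set of them by $\Ob$ and put $K=|\Ob|$. The \textit{target cell} is $*=(1,t^*)$.

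A \textit{population} $P=(P_g)_{g\in\mathcal{G}}$ lists the distribution of $(Y_1(0),\ldots,Y_T(0))$ in each group. We drop the ``$(0)$'' when describing populations. Let $F_c$, $\E_c$ and $\mu_c(P)$ denote the cdf, expectation and mean of the untreated outcome in cell $c$. Let $P^{\obs}$ list, for each group, the joint distribution of outcomes in its observed cells. Finally, $\Phi$ is the standard normal cdf.

\subsubsection{Target Parameters}

With $\mu(P):=\mu_*(P)$, the average treatment effect on the treated in period $t^*$ is
\[
\ATT=\E[Y_{it^*}\mid G_i=1]-\mu(P).
\]
The first term is observed, so the problem is to learn $\mu(P)$. An \textit{identification strategy} is any non-empty set $\M$ of populations, namely those in which its assumptions hold. Its identified set at $P\in\M$ is
\[
\Theta_{\M}(P)=\{\mu(Q):Q\in\M,\ Q^{\obs}=P^{\obs}\}.
\]
We say that $\M$ is \textit{identifying} if all of these sets are finite, which is weaker than point identification.

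\subsection{Three Invariance Requirements}

Each operation below is applied in the same way to every group and period. We write $\varphi(P)$ for the population with outcomes $\varphi(Y_t)$. We write $P\oplus P'$ for the population with outcomes $Y_t+Y_t'$, where $Y\sim P_g$ and $Y'\sim P_g'$ are independent.

\begin{namedassumption}{R}[Recoding]
If $P\in\M$ and $\varphi$ is bounded and nondecreasing, then $\varphi(P)\in\M$.
\end{namedassumption}

\begin{namedassumption}{N}[Noise]
If $P\in\M$, then so is the population with outcomes $Y_t+e_t$, where the $e_t$ are iid $\N(0,1)$ and independent of $(Y,G)$.
\end{namedassumption}

\begin{namedassumption}{A}[Aggregation]
If $P\in\M$, then $P\oplus P\in\M$.
\end{namedassumption}

A strategy that satisfies all three is \textit{invariant}. Assumption R covers changes of scale, top- and bottom-coding, and indicators for crossing a threshold. Assumption N asks for robustness to a single, especially benign, kind of measurement error. Assumption A says that a strategy that is valid for individuals is valid for pairs formed at random within groups. None of the operations changes who is treated or why.

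\subsection{Leading Panel Data Identification Strategies}

To fix ideas, take two groups and two periods. Difference-in-differences (DiD) assumes that $\mu_*-\mu_{(1,1)}=\mu_{(2,2)}-\mu_{(2,1)}$, and distributional DiD assumes the same equation for cdfs. Change-in-changes (CiC) assumes that $F_{(g,t)}$ is the distribution of $h_t(\xi_g)$ for some nondecreasing $h_t$ and scalar random variables $\xi_g$. Lagged outcome unconfoundedness (LOU) assumes that the distribution of $Y_2$ given $Y_1$ is common to the groups.

In any design, let $\M_{\text{close}}$ contain the populations in which some comparison group has the same distribution of $(Y_1(0),\ldots,Y_{t^*}(0))$ as group 1. By time homogeneity we mean that $F_*=F_{(1,t)}$ for some $t<t^*$.

\begin{proposition}\label{prop:table}
With two groups and two periods, the strategies above satisfy the following requirements.
\begin{center}
\begin{tabular}{lccc}
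\toprule
 & Recoding & Noise & Aggregation\\
\midrule
\textbf{DiD} & $\times$ & $\checkmark$ & $\checkmark$\\
\textbf{Distributional DiD} & $\checkmark$ & $\checkmark$ & $\times$\\
\textbf{CiC} & $\checkmark$ & $\times$ & $\times$\\
\textbf{LOU} & $\times$ & $\times$ & $\times$\\
\textbf{Close comparison group} ($\M_{\text{close}}$) & $\checkmark$ & $\checkmark$ & $\checkmark$\\
\textbf{Time homogeneity} & $\checkmark$ & $\checkmark$ & $\checkmark$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

All proofs are in Appendix~\ref{app}. Every strategy in the table that adjusts for differences between cells fails some requirement. The next section shows that this remains true however many rows are added.

\section{Robust Identification Requires a Matched Cell}\label{sec:main}

We say that $P$ has a \textit{matched cell} if $F_*=F_c$ for some $c\in\Ob$. Our main result is the following.

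\begin{theorem}\label{thm:main}
Let $\M$ be an invariant identification strategy. Exactly one of the following holds.
\begin{itemize}
\item[(i)] Every $P\in\M$ has a matched cell. In this case $\Theta_{\M}(P)\subseteq\{\mu_c(P):c\in\Ob\}$.
\item[(ii)] For every $\epsilon\in(0,1/2)$, there are populations $Q_x\in\M$, $x\in[\epsilon,1-\epsilon]$, with outcomes in $[0,1]$, such that $\mu(Q_x)=x$ and $Q_x^{\obs}$ does not depend on $x$. Each $Q_x$ can be chosen to have smooth positive densities on $(0,1)^T$ whose ratios across groups are bounded.
\end{itemize}
In particular, the set of all populations with a matched cell is the largest strategy that is both invariant and identifying.
\end{theorem}

Theorem~\ref{thm:main} places no condition on the form of the strategy, on the number of groups or periods, or on serial dependence. It does not require the $\ATT$ to be a continuous function of the data. As soon as an invariant strategy admits one population in which some adjustment is needed, there are data for which it cannot tell a counterfactual mean near zero from one near one. The last sentence of (ii) shows that continuity and overlap conditions do not prevent this. The simplest case can be seen by hand.

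\begin{example}\label{ex}
Take two groups, two periods, and a serially independent binary outcome. Its mean rises from $0.2$ to $0.4$ in the comparison group and would rise from $0.4$ to $0.6$ in the treated group, so parallel trends holds for every recoding. Form pairs, and let $S_t\in\{0,1,2\}$ be a pair's total. For an increasing $f$ with values in $(0,1)$, the outcome $\ind{\Phi^{-1}(f(S_t))+e_t>0}$ is obtained by the three operations, and equals one with probability $f(S_t)$. The choices
\[
f=(0.10,\,0.45,\,0.50)\qquad\text{and}\qquad f=(0.18,\,0.23,\,0.98)
\]
both give means $0.228$, $0.332$ and $0.332$ in the observed cells, and hence identical data. The counterfactual means are $0.412$ and $0.492$.
\end{example}

With serial dependence, one must also hold fixed all joint moments across periods. These are polynomials in $f$, and they can reveal the counterfactual even when the means do not, as happens in finite mixture models. Lemma~\ref{lem:key} shows that they cannot do so once enough units are combined.

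\subsection{Close comparison groups and time homogeneity}

The location of the matched cell depends on what the strategy is meant to accommodate. We say that $\M$ \textit{allows time effects} if it is closed under adding any common constant to the period $t^*$ outcome of all groups. It \textit{allows group effects} if it is closed under adding any constant to all outcomes of group 1. It \textit{allows dynamics} if it is closed under replacing $Y_{t^*}$ by $Y_{t^*}+\sum_{s<t^*}b_sY_s$ in all groups, for any $b\in[0,1]^{t^*-1}$.

Let $\Gd$ be the set of comparison groups whose joint distribution of all pre-treatment outcomes equals that of group 1. This is the most demanding notion of closeness in Callaway et al.\ (2025). Let $\tau_g$ be the observed difference in period $t^*$ means between groups 1 and $g$.

\begin{proposition}\label{prop:necessary}
Let $\M$ be invariant and identifying, and let $P\in\M$.
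\begin{itemize}
\item[(i)] If $\M$ allows time effects, then $F_*=F_{(g,t^*)}$ for some $g\in\Gb$.
\item[(ii)] If $\M$ allows group effects, then time homogeneity holds.
\item[(iii)] $\M$ cannot allow both time effects and group effects.
\item[(iv)] If $\M$ allows time effects and dynamics, then $\M\subseteq\M_{\text{close}}$. In particular, $\Gd$ is non-empty and $\ATT=\tau_g$ for some $g\in\Gd$.
\end{itemize}
Conversely, $\M_{\text{close}}$ is invariant, it allows time effects and dynamics, and its identified set for the $\ATT$ is $\{\tau_g:g\in\Gd\}$.
\end{proposition}

Part (iv) is a converse to the approach of Callaway et al.\ (2025). Their requirement that a close comparison group exist cannot be removed by any method with these invariance properties. The identified set is a single point exactly when the close comparison groups have the same post-treatment mean, which is the placebo test that they suggest.

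\begin{remark}[Scope]
These results concern what an assumption can be robust to. A researcher who can defend a particular scale or unit of analysis need not accept all three requirements. Also, closeness before treatment does not by itself imply closeness afterwards, so $\M_{\text{close}}$ remains an assumption.
\end{remark}

\begin{remark}[Each requirement is needed]
DiD shows that Theorem~\ref{thm:main} fails without Assumption R, and distributional DiD shows that it fails without Assumption A. For Assumption N, let the observed cells be Bernoulli with a transcendental mean $p$, and let the target cell be Bernoulli with mean $1/2$. After any sequence of recodings and aggregations, the mass at a given point is $\pi(p)$ in the observed cells and $\pi(1/2)$ in the target cell, for some polynomial $\pi$ with integer coefficients. Since $\pi(p)$ determines $\pi$, the resulting strategy point identifies the $\ATT$.
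\end{remark}

\section{Robust Partial Identification}\label{sec:bounds}

Theorem~\ref{thm:main} shows that a strategy without matched cells fails for some data. We now describe what a robust strategy can deliver for given data. We ask only for robustness to the choice between levels and logs, but we allow different outcomes to be added together, such as two independent sources of income.

\begin{namedassumption}{LL}[Levels, Logs and Sums]
Each population in $\M$ has bounded outcomes, and:
\begin{itemize}
\item[(i)] if $P\in\M$, then $aP+b\in\M$ for all $a>0$ and $b\in\R$, $\exp(P)\in\M$, and $\log(P)\in\M$ when the outcomes are bounded below by a positive constant;
\item[(ii)] if $P,P'\in\M$, then $P\oplus P'\in\M$;
\item[(iii)] $\M$ contains the population in which $Y_1,\ldots,Y_T$ are iid uniform on $[0,1]$ in every group.
\end{itemize}
\end{namedassumption}

Write $c\preceq c'$ if $F_c\ge F_{c'}$ everywhere in every member of $\M$, so that the strategy assumes that cell $c'$ stochastically dominates cell $c$. For outcomes in $[0,1]$, these rankings imply that $\mu^-\le\mu(P)\le\mu^+$, where
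\[
\mu^-=\int_0^1\max_{c\in\Ob:\,c\preceq *}\big(1-F_c(y)\big)\,dy,
\qquad
\mu^+=\int_0^1\min_{c\in\Ob:\,*\preceq c}\big(1-F_c(y)\big)\,dy.
\]
An empty maximum is 0 and an empty minimum is 1. We call $\M$ \textit{marginal} if membership depends only on the cell distributions $F_c$, as it does for DiD and CiC.

\begin{theorem}\label{thm:bounds}
Suppose that $\M$ satisfies Assumption LL.
\begin{itemize}
\item[(i)] A collection of cdfs $(H_c)$, one for each cell, is a weak limit of cell distributions of members of $\M$ if and only if $H_c\ge H_{c'}$ whenever $c\preceq c'$.
\item[(ii)] Fix $n$. Let $\text{CI}$ be a closed interval that covers the $\ATT$ with probability at least $1-\alpha$ whenever the population is in $\M$ and all potential outcomes lie in $[0,1]$. Let the data come from any such population $P$ for which $P^{\obs}$ has densities. Then $\text{CI}$ covers $\E[Y_{it^*}\mid G_i=1]-x$ with probability at least $1-\alpha$
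\begin{itemize}
\item[(a)] for each $x\in[\mu(P),1]$, if no $c\in\Ob$ has $*\preceq c$;
\item[(b)] for each $x\in[0,\mu(P)]$, if no $c\in\Ob$ has $c\preceq *$;
\item[(c)] for each $x\in[\mu^-,\mu^+]$, if $\M$ is marginal.
\end{itemize}
\end{itemize}
\end{theorem}

The bounded populations obeying any given list of dominance relations satisfy Assumption LL. Part (i) is therefore a complete classification: up to closure, the possible restrictions on cell distributions correspond to the finitely many preorders on the cells. Part (ii) gives the consequence for inference. A marginal strategy cannot improve on the dominance bounds. A strategy of any kind that does not rank the target cell against an observed cell has no power against any value in the no-assumptions bounds.

\section{Estimation and Inference with Approximate Matches}\label{sec:approx}

Exact matches are rare in applications, so we next ask how close is close enough. For distributions $F$ and $H$ on $\R$, define
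\[
\rho(F,H)=\inf_{\psi}\sqrt{\E_F[1/\psi]\,\E_H[\psi]},
\qquad
\dd(F,H)=\sqrt{-\log\min\{\rho(F,H),\rho(H,F)\}},
\]
where $\psi$ ranges over nondecreasing functions with values in a compact subset of $(0,\infty)$. Without monotonicity, the infimum is the variational formula for the Hellinger affinity, which Goldenshluger, Juditsky and Nemirovski (2015) use to construct tests. Lemma~\ref{lem:affinity} shows that $\dd(F,H)=0$ if and only if $F=H$. For normal distributions with a common variance and means $\Delta$ standard deviations apart, $\dd^2=\Delta^2/8$.

Fix any population $P$, and let $\delta=\min_{c\in\Ob}\dd(F_*,F_c)$. Let $\mathcal{A}_m(P)$ be the set of populations with outcomes
\[
f\big(Y_t^{(1)},\ldots,Y_t^{(m)},e_t\big)\in[0,1].
\]
Here the $Y^{(j)}$ are independent draws from $P_g$. The $e_t$ are iid random vectors, independent of these draws and of the group. The Borel function $f$ is common to all cells and nondecreasing in its first $m$ arguments. Thus $\mathcal{A}_m(P)$ contains all monotone outcomes that are built from $m$ units.

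\begin{theorem}\label{thm:close}
For every $P$ and $m$, the following hold.
\begin{itemize}
\item[(i)] If $c\in\Ob$ attains $\delta$, then $|\mu(Q)-\mu_c(Q)|\le\sqrt{2m}\,\delta$ for all $Q\in\mathcal{A}_m(P)$.
\item[(ii)] Every estimator $\widehat\mu$ based on a sample of size $n$, even one that depends on $P$ and $m$, satisfies
\[
\sup_{Q\in\mathcal{A}_m(P)}\E_Q\big|\widehat\mu-\mu(Q)\big|\ \ge\ \tfrac12\Big(1-(K+nT)e^{-m\delta^2}\Big).
\]
\item[(iii)] There is a constant $C$, depending only on $K$ and $T$, with the following property. If $\epsilon\in(0,1)$ and $m\min\{\delta^2,1\}\ge C\log(2/\epsilon)$, then there are $Q,Q'\in\mathcal{A}_m(P)$ with the same observed distribution and $|\mu(Q)-\mu(Q')|\ge1-\epsilon$.
\end{itemize}
\end{theorem}

Parts (i) and (iii) locate the boundary at $m\delta^2\asymp1$ for a given design. Well below it, the sample mean in the nearest cell has small bias for every outcome in the class. Well above it, identification fails almost completely. Hence more elaborate methods can extend the range of informative $m$ by at most a constant factor. Our constant $C$ grows exponentially with $K$, but part (ii) shows that in finite samples the design enters only through $\log(K+nT)$. For example, let the cells be normal with a common variance, let the nearest one be a quarter of a standard deviation from the target, and let $K+nT\le10^5$. For aggregates of $m=2000$ units, every estimator has worst-case error above $0.49$. Ignoring the data and reporting $1/2$ has error at most $0.5$.

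\begin{remark}[Measuring closeness before treatment]\label{rem:pre}
Suppose that groups 1 and $g$ move from their period $t^*-1$ distributions to their untreated period $t^*$ distributions through a common, stochastically increasing Markov kernel. This covers CiC with increasing bijections $h_t$, and LOU with a stochastically increasing transition. Lemma~\ref{lem:affinity}(iii) then gives
\[
\dd\big(F_*,F_{(g,t^*)}\big)\le\dd\big(F_{(1,t^*-1)},F_{(g,t^*-1)}\big).
\]
The bound in part (i) therefore holds for the cell $(g,t^*)$ with $\delta$ replaced by this observed distance.
\end{remark}

\section{Extensions}

\subsection{Strictly Increasing Transformations}

Assumption R includes recodings that discard information. We do not know whether Theorem~\ref{thm:main} holds if only strictly increasing recodings are required. Its counterpart for estimation does hold, and needs no noise.

\begin{proposition}\label{prop:strict}
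Suppose that $\M$ satisfies Assumption A, is closed under bounded, continuous, strictly increasing recodings, and contains a population without a matched cell. Then, for every $n$ and every estimator, the supremum of $\E_Q|\widehat\mu-\mu(Q)|$ over $Q\in\M$ with outcomes in $[0,1]$ is at least $1/2$.
\end{proposition}

\subsection{Limited Aggregation}

The proof of Theorem~\ref{thm:main} applies Assumption A repeatedly. The next result shows what happens if it is applied once, or not at all.

\begin{proposition}\label{prop:affine}
Suppose that $\M$ is identifying, satisfies Assumptions R and N, and either is marginal or allows time effects. Let $P\in\M$.
\begin{itemize}
\item[(i)] $F_*=\sum_{c\in\Ob}a_cF_c$ for some real weights that sum to one. If $\M$ allows time effects, only cells in period $t^*$ are needed.
\item[(ii)] If the distinct distributions among $\{F_c:c\in\Ob\}$ are linearly independent, and $\varphi(P)\oplus\varphi(P)\in\M$ for every bounded nondecreasing $\varphi$, then $P$ has a matched cell.
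\end{itemize}
\end{proposition}

For fixed weights, the equation in (i) defines a marginal strategy that satisfies Assumptions R and N and point identifies the $\ATT$. Giving up aggregation thus makes room for distributional DiD and for mixture versions of the synthetic control method (Abadie, Diamond and Hainmueller 2010). Part (ii) shows that asking for validity with pairs typically rules these out again.

\subsection{Covariates and Variation in Treatment Timing}

The proofs of Theorems~\ref{thm:main}--\ref{thm:close} use only that each group's untreated outcomes are observed in a fixed set of periods and that the target cell is not observed. They therefore apply to each group-time effect in a staggered design. They also apply with a time-invariant covariate that takes finitely many values. One treats each combination of group and covariate value as a group, and aggregates within these.

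\section{Conclusion}

We have asked whether a panel data strategy can adjust for differences between groups while being, like random assignment, indifferent to the coding of the outcome, to measurement error, and to the unit of analysis. It cannot. Identification with these properties requires an observed cell that already has the counterfactual distribution. When time effects and dynamics are allowed, that cell must belong to a close comparison group. A researcher who has no such cell can report bounds based on stochastic dominance, bound the bias of an approximate match, or give up one of the three properties and defend the resulting model.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \textit{Journal of the American Statistical Association} 105, 493--505.

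Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \textit{Econometrica} 74, 431--497.

Bond, T. and K. Lang (2013). The evolution of the Black-White test score gap in grades K--3: The fragility of results. \textit{Review of Economics and Statistics} 95, 1468--1479.

Callaway, B., D. Dyal, P. Sant'Anna and E. Tsyawo (2025). Beyond parallel trends: An identification-strategy-robust approach to causal inference with panel data. arXiv:2511.21977.

Chen, J. and J. Roth (2024). Logs with zeros? Some problems and solutions. \textit{Quarterly Journal of Economics} 139, 891--936.

Daw, J. and L. Hatfield (2018). Matching and regression to the mean in difference-in-differences analysis. \textit{Health Services Research} 53, 4138--4156.

Duan, Y., L. Li, G. Ji and Y. Cai (2022). Vanilla feedforward neural networks as a discretization of dynamical systems. arXiv:2209.10909.

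Genest, C. and C. Wagner (1987). Further evidence against independence preservation in expert judgement synthesis. \textit{Aequationes Mathematicae} 32, 74--86.

Ghanem, D., P. Sant'Anna and K. W\"uthrich (2022). Selection and parallel trends. arXiv:2203.09001.

Goldenshluger, A., A. Juditsky and A. Nemirovski (2015). Hypothesis testing by convex optimization. \textit{Electronic Journal of Statistics} 9, 1645--1712.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Lehrer, K. and C. Wagner (1983). Probability amalgamation and the independence issue: A reply to Laddaga. \textit{Synthese} 55, 339--346.

Lord, F. (1967). A paradox in the interpretation of group comparisons. \textit{Psychological Bulletin} 68, 304--305.

Manski, C. and J. Pepper (2000). Monotone instrumental variables: With an application to the returns to schooling. \textit{Econometrica} 68, 997--1010.

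McConway, K. (1981). Marginalization and linear opinion pools. \textit{Journal of the American Statistical Association} 76, 410--414.

Roth, J. and P. Sant'Anna (2023). When is parallel trends sensitive to functional form? \textit{Econometrica} 91, 737--747.

Ryu, K. (2026). Treatment effect identification when the transformation is unknown: Generalized difference-in-differences over the Box--Cox family. arXiv:2612.25411.

Wang, Y. and Y. Xu (2026). Design-robust estimators for causal panel analysis. arXiv:2612.19704.

\endgroup

\appendix
\section{Proofs}\label{app}

\subsection{Matched Cell Proofs}

\begin{lemma}[A separating recoding]\label{lem:sep}
If $P$ has no matched cell, there is a continuous, strictly increasing $k:\R\to(1/4,3/4)$ with $\E_*[k]\neq\E_c[k]$ for all $c\in\Ob$.
\end{lemma}

\begin{proof}
For each $c\in\Ob$, choose $y$ with $F_*(y)\ne F_c(y)$. The indicator of $(y,\infty)$ is a pointwise limit of continuous, strictly increasing functions into $(0,1)$. Hence one such function $k_c$ has $\E_*[k_c]\ne\E_c[k_c]$. Put $k=1/4+\sum_cw_ck_c$, where $w_c>0$ and $\sum_cw_c<1/2$. Each equation $\E_*[k]=\E_c[k]$ confines $w$ to a hyperplane, and finitely many hyperplanes do not cover an open set.
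\end{proof}

For the next lemma, take a population with binary outcomes $B_t$ and cell means $p_c$. Let $S_t=\sum_{j=1}^mB_t^{(j)}$ be the total over $m$ independent units from the same group. Identify functions $f:\{0,\ldots,m\}\to\R$ with vectors in $\R^{m+1}$, and let
\[
D=\{f:0<f(0)<\cdots<f(m)<1\}.
\]
For each group $g$ and each non-empty set $I$ of periods in which $g$ is observed, define
\[
\Lambda_{g,I}(f)=\E\Big[\prod_{t\in I}f(S_t)\Bigm|G=g\Big].
\]
Let $N$ be the number of pairs $(g,I)$, let $\Lambda:\R^{m+1}\to\R^N$ collect these polynomials, and let $\ell(f)=\E[f(S_{t^*})\mid G=1]$.

\begin{lemma}[Undetectable changes in the counterfactual]\label{lem:key}
Suppose that $p_*\ne p_c$ for all $c\in\Ob$. Let $L=N(T-1)$ and $m\ge NTL^{T-1}$. Then through almost every $f\in D$ there is a smooth curve in $D$ along which $\Lambda$ is constant and $\ell$ is not.
\end{lemma}

\begin{proof}
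Let $r$ be the largest rank of the Jacobian $\nabla\Lambda(f)$ over $f\in\R^{m+1}$.

\step{Step 1: A sparse point of largest rank.}
Choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
p_*\notin\big[p_c(1+\eta)^{-T},\ p_c(1+\eta)^T\big]\quad\text{for all }c\in\Ob.
\end{equation}
Take distinct $\lambda_0,\ldots,\lambda_m\in(1,1+\eta)$. By the Vandermonde determinant, each $f$ can be written uniquely as $f(z)=\sum_ix_i\lambda_i^z$. Some $r\times r$ minor of $\nabla\Lambda$ is a nonzero polynomial in $x$, and its degree is at most $r(T-1)\le L$. Select a monomial that appears in it, and let $J$ index the variables in that monomial, so that $|J|\le L$. The minor remains a nonzero polynomial when all other variables are set to zero. Hence $\nabla\Lambda(f_0)$ has rank $r$ at some point $f_0(z)=\sum_{i\in J}x_i\lambda_i^z$.

\step{Step 2: The derivative at this point.}
For a direction $u\in\R^{m+1}$,
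\[
\nabla\Lambda_{g,I}(f_0)\,u=\sum_{t\in I}\ \sum_{(i_s)\in J^{I\setminus\{t\}}}\Big(\prod_{s\in I\setminus\{t\}}x_{i_s}\Big)\,
\E\Big[u(S_t)\prod_{s\in I\setminus\{t\}}\lambda_{i_s}^{S_s}\Bigm|G=g\Big].
\]
Fix one term, and put $w(B)=\prod_{s\in I\setminus\{t\}}\lambda_{i_s}^{B_s}$. The product inside the expectation equals $\prod_{j=1}^mw(B^{(j)})$, so reweighting by it leaves the $m$ units independent and identically distributed. The expectation therefore equals $\E[w(B)\mid G=g]^m\,\beta_u(q)$, where
\[
\beta_u(q)=\sum_{z=0}^m\binom mz q^z(1-q)^{m-z}u(z),
\qquad
q=\frac{\E[B_tw(B)\mid G=g]}{\E[w(B)\mid G=g]}.
\]
Since $1\le w\le(1+\eta)^T$, condition \eqref{eq:eta} for $c=(g,t)$ gives $q\ne p_*$.

Let $\mathcal{Q}$ be the set of values of $q$ arising from all terms and all $(g,I)$. It has at most $NTL^{T-1}\le m$ elements. As $u$ varies, $\beta_u$ ranges over all polynomials of degree at most $m$, so we can choose $u$ with $\beta_u(p)=\prod_{q\in\mathcal{Q}}(p-q)$. Then $\nabla\Lambda(f_0)u=0$, while $\ell(u)=\beta_u(p_*)\ne0$.

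\step{Step 3: Passing to increasing $f$.}
By Steps 1 and 2, the matrix formed by appending the row $\ell$ to $\nabla\Lambda(f)$ has rank $r+1$ at $f_0$. One of its minors of order $r+1$ is thus a nonzero polynomial, and is nonzero at almost every $f\in D$. Near such an $f$, the rank of $\nabla\Lambda$ is at least $r$, hence exactly $r$, and $\ell$ is outside its row space. By the constant rank theorem, the level set of $\Lambda$ through $f$ is locally a smooth manifold with tangent space $\ker\nabla\Lambda(f)$. Since $\ell$ does not vanish on this space and $D$ is open, the level set contains the required curve.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that every member of $\M$ has a matched cell. If $Q\in\M$ and $Q^{\obs}=P^{\obs}$, then $\mu(Q)=\mu_c(Q)=\mu_c(P)$ for some $c\in\Ob$. This gives the inclusion in (i) and rules out (ii). Each of the three operations acts on all cell distributions by the same map, so the set of all populations with a matched cell is invariant. It remains to prove (ii) when some $P\in\M$ has no matched cell.

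\step{Step 1: A binary outcome.}
Take $k$ from Lemma~\ref{lem:sep} and set $B_t=\ind{\Phi^{-1}(k(Y_t))+e_t>0}$. This population is in $\M$, by applying Assumptions R, N and R in turn. Its cell means $p_c=\E_c[k]$ satisfy $p_*\ne p_c$ for all $c\in\Ob$.

\step{Step 2: An interval of counterfactual means.}
Let $m$ be a power of two that is large enough for Lemma~\ref{lem:key}. Repeated use of Assumption A puts the population of totals $S_t$ in $\M$. For $f\in D$, extend $\Phi^{-1}\circ f$ to a bounded nondecreasing function on $\R$. With new noise $e_t'$, the population with outcomes
\[
Z_t=\ind{\Phi^{-1}(f(S_t))+e_t'>0}
\]
is in $\M$. Given $(S_1,\ldots,S_T)$, the $Z_t$ are independent Bernoulli variables with means $f(S_t)$. Thus $\E[\prod_{t\in I}Z_t\mid G=g]=\Lambda_{g,I}(f)$, and the counterfactual mean is $\ell(f)$. These moments determine the observed distribution by inclusion-exclusion. Lemma~\ref{lem:key} therefore gives members of $\M$ with a common observed distribution whose counterfactual means cover an interval $[a,b]$, where $0<a<b<1$. Each has full support on $\{0,1\}^T$ in every group.

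\step{Step 3: Widening the interval.}
In each of these populations, sum $2^j$ independent units and record whether the total exceeds $2^j(a+b)/2$. The new populations are in $\M$ and have full support. They still have a common observed distribution, because the same period-by-period operation was applied to all of them. A counterfactual mean $p$ becomes the probability that a $\text{Binomial}(2^j,p)$ variable exceeds $2^j(a+b)/2$. This is continuous in $p$. As $j\to\infty$, it tends to 0 at $p=a$ and to 1 at $p=b$. For large $j$, the new counterfactual means cover $[\epsilon/2,1-\epsilon/2]$.

\step{Step 4: Continuous outcomes.}
Replace the binary outcome $Z_t'$ from Step 3 by $\Phi(\lambda(2Z_t'-1)+e_t'')$, where $\lambda>0$ and $e_t''$ is new noise. This again stays in $\M$ and preserves observational equivalence. A counterfactual mean $x$ becomes $\kappa+(1-2\kappa)x$, where $\kappa=\Phi(-\lambda/\sqrt2)$. If $\kappa\le\epsilon/2$, these values cover $[\epsilon,1-\epsilon]$. Every group's distribution is a mixture, with positive weights, of the same $2^T$ smooth positive densities on $(0,1)^T$. The density ratios are therefore bounded.
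\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:necessary}}]
By Theorem~\ref{thm:main}, every member of $\M$ has a matched cell. We use the fact that, for cdfs $F$ and $H$, the equation $F(\cdot-\theta)=H$ holds for at most one $\theta$.

\step{(i) Time effects:}
Add $\theta$ in period $t^*$. For all but finitely many $\theta$, no cell from another period matches the target. For such a $\theta$, the matched cell is some $(g,t^*)$. Subtracting $\theta$ gives the claim.

\step{(ii) Group effects:}
Add $\theta$ in group 1. For all but finitely many $\theta$, no cell from another group matches the target. The matched cell is then some $(1,t)$ with $t<t^*$, and we subtract $\theta$.

\step{(iii) Both:}
After adding any $\theta$ in group 1, part (i) gives $F_*(\cdot-\theta)=F_{(g,t^*)}$ for some $g\in\Gb$. This can hold for only finitely many $\theta$, which is a contradiction.

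\step{(iv) Dynamics:}
Let $X_t=\Phi(Y_t)$. By part (i), for every $b\in[0,1]^{t^*-1}$ there is a $g\in\Gb$ in which $X_{t^*}+\sum_{s<t^*}b_sX_s$ is distributed as it is in group 1. The sets of $b$ that work for the different $g$ are closed and cover the cube, so one of them has positive Lebesgue measure. Fix that $g$. For each integer $j\ge1$, the difference between groups 1 and $g$ in the $j$th moment of $X_{t^*}+\sum_sb_sX_s$ is a polynomial in $b$ that vanishes on a set of positive measure. All its coefficients are therefore zero. Hence all joint moments of $(X_1,\ldots,X_{t^*})$ agree in the two groups. These variables are bounded, so their distributions agree. Since $\Phi$ is injective, $P\in\M_{\text{close}}$.

\step{Converse:}
Each operation preserves equality of the distribution of $(Y_1,\ldots,Y_{t^*})$ between two groups, so $\M_{\text{close}}$ has the stated closure properties. In each of its members, the $\ATT$ equals $\tau_g$ for some $g\in\Gd$. For any $g\in\Gd$, replacing $P_1$ by $P_g$ gives a member of $\M_{\text{close}}$ with the same observed distribution and with $\ATT=\tau_g$.
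\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:table}}]
Noise leaves means unchanged and aggregation doubles them, which gives the positive entries for DiD. Recoding and noise act linearly on distributions, which gives those for distributional DiD. For CiC, replace $h_t$ by $\varphi\circ h_t$. The last two rows hold because the operations preserve equality of distributions. We turn to the negative entries.

\step{DiD and distributional DiD:}
Both point identify the $\ATT$, and both contain the initial population in Example~\ref{ex}, which has no matched cell. By Theorem~\ref{thm:main}, each fails its remaining requirement.

\step{CiC:}
When the cell distributions are continuous, CiC implies that $\sup_y|F_{(1,t)}(y)-F_{(2,t)}(y)|$ equals the corresponding distance between $\xi_1$ and $\xi_2$, and so does not depend on $t$. Let $Y_1\sim\N(g,1)$ in group $g\in\{1,2\}$. If $Y_2=2Y_1$, adding noise makes the standardized gaps $1/\sqrt2$ and $2/\sqrt5$, so the two distances differ. If $Y_2=e^{Y_1}$, form pairs. The first-period distance is then the total variation distance between two bivariate normal distributions. Up to null sets, it is attained only by a half-plane and its complement. The second-period distance is attained by a set $\{e^x+e^{x'}\le y\}$, so it is strictly smaller.

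\step{LOU:}
Let $Y_1\sim\N(g,1)$ and $Y_2=Y_1+1$. The recoding $\ind{y>0}$ violates LOU, because $\Pr(Y_1>-1\mid Y_1\le0,G=g)$ depends on $g$. So does noise, because $\E[Y_2+e_2\mid Y_1+e_1=y,G=g]=1+(g+y)/2$. For aggregation, let $Y_1\sim\N(0,g)$ and $Y_2=Y_1^2$. Then $\E[Y_2+Y_2'\mid Y_1+Y_1'=y,G=g]=y^2/2+g$.
\end{proof}

\subsection{Partial Identification Proofs}

In this subsection Assumption LL holds, and $\Mb$ is the weak closure of $\M$ among all collections of distributions on $\R^T$. It is closed under $\oplus$, and under every continuous map $\R\to\R$ that preserves $\M$. The next proof uses the idea, familiar from neural networks of width one (Duan et al.\ 2022), that maps with a single kink generate all monotone maps.

\begin{lemma}[Operations generated by levels and logs]\label{lem:ops}
$\Mb$ is closed under every nondecreasing $h:\R\to\R$, and under period-by-period maxima and minima of independent members. Also, $y\mapsto\min\{\max\{y,0\},1\}$ can be approximated uniformly on any bounded interval by maps that preserve $\M$.
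\end{lemma}

\begin{proof}
For $a,b>0$, the maps
\[
s_b(y)=b^{-1}\log(1+e^{by}),\qquad h_{a,b}(y)=b^{-1}\log\big((1+e^{by})^a-1\big)
\]
are compositions of the maps in Assumption LL(i). On a bounded population, each logarithm is applied to outcomes that are bounded away from zero, so both maps preserve $\M$. As $b\to\infty$, $s_b(y)\to\max\{y,0\}$ and $h_{a,b}(y)\to h_a(y):=\min\{y,0\}+a\max\{y,0\}$. The convergence is uniform on bounded intervals, because the maps are monotone and the limits are continuous. Taking $1+h_{a,b}(s_b(y)-1)$, with $a$ small and then $b$ large, proves the last claim.

The maps that preserve $\Mb$ are closed under composition and pointwise limits. They include the increasing affine maps and each $h_a$. By induction on the number of kinks, they include all piecewise linear increasing bijections with finitely many kinks. Given a nondecreasing $h$, take finite sets $E_j$ that increase to a dense set containing all its discontinuities. Interpolate $h$ linearly on $E_j$, extend by constants, and add $y/j$. These bijections converge pointwise to $h$, so $h$ preserves $\Mb$.

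Finally, let $Y$ and $Y'$ be independent members. Applying $z\mapsto b^{-1}\log\max\{z,1/j\}$ to $e^{bY_t}+e^{bY_t'}$ and letting $j\to\infty$ shows that $b^{-1}\log(e^{bY_t}+e^{bY_t'})$ is a member. Letting $b\to\infty$ gives the maximum. For the minimum, apply $z\mapsto-b^{-1}\log\max\{-z,1/j\}$ to $-e^{-bY_t}-e^{-bY_t'}$.
\end{proof}

\begin{lemma}[Deterministic populations]\label{lem:det}
Let the numbers $(v_c)$ satisfy $v_c\le v_{c'}$ whenever $c\preceq c'$. Then the population whose outcome in each cell $c$ is the constant $v_c$ belongs to $\Mb$.
\end{lemma}

\begin{proof}
Suppose that $c\not\preceq c'$. Some member of $\M$ then has $1-F_c(y)>1-F_{c'}(y)$ at some $y$. Averages of independent copies of $\ind{Y_t>y}$ are in $\Mb$. By the law of large numbers, so is the deterministic population with value $1-F_{c''}(y)$ in each cell $c''$. Recording whether this value exceeds $1-F_{c'}(y)$ gives a deterministic, binary member $v^{c,c'}$ that equals 1 at $c$ and 0 at $c'$.

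Let $U$ be a non-empty proper set of cells that is closed upward under $\preceq$. If $c\in U$ and $c'\notin U$, then $c\not\preceq c'$. Hence, by Lemma~\ref{lem:ops},
\[
\mathbf{1}_U=\max_{c\in U}\ \min_{c'\notin U}\ v^{c,c'}\in\Mb.
\]
Any $v$ as in the statement is a constant plus a nonnegative combination of such indicators.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bounds}}]
We first prove the classification and then use it for inference.

\step{(i) Classification:}
Weak limits preserve stochastic dominance, which gives necessity. For sufficiency, fix an integer $J$, and let $v_c^j$ be the $(j-1/2)/J$ quantile of $H_c$. Each $v^j$ is in $\Mb$ by Lemma~\ref{lem:det}, and $v^1\le\cdots\le v^J$. Choose $b>\max_{c,j}|v_c^j|$. Let $Z_t^j$ equal $b$ with probability $1/j$ and $-b$ otherwise, independently over $j$ and $t$. Each $Z^j$ is a nondecreasing recoding of the uniform population. By Lemma~\ref{lem:ops}, the population with outcomes
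\[
\max_{j\le J}\ \min\big\{v^j_{(g,t)},Z_t^j\big\}
\]
is in $\Mb$. This outcome equals $v^j_{(g,t)}$ for the largest $j$ with $Z_t^j=b$. That index takes the value $j$ with probability $j^{-1}\prod_{i=j+1}^J(1-1/i)=1/J$. As $J\to\infty$, the cell distributions therefore converge weakly to $(H_c)$.

\step{(ii) Reduction to the closure:}
Let $Q\in\Mb$ have outcomes in $[0,1]$ and satisfy $Q^{\obs}=P^{\obs}$. We claim that, under $P$, $\text{CI}$ covers $\E[Y_{it^*}\mid G_i=1]-\mu(Q)$ with probability at least $1-\alpha$.

Take $R_j\in\M$ converging weakly to $Q$. By Lemma~\ref{lem:ops}, we can apply to $R_j$ a map that preserves $\M$ and is within $1/j$ of $\min\{\max\{y,0\},1\}$ on its support. Follow this by $y\mapsto(y+1/j)/(1+2/j)$. We may thus assume that $R_j$ has outcomes in $[0,1]$.

Let $P_0$ be the uniform population and let $\eta\in(0,1)$. The populations $(1-\eta)R_j\oplus\eta P_0$ are in $\M$ and have outcomes in $[0,1]$. As $j\to\infty$, their densities converge almost everywhere to those of $(1-\eta)Q\oplus\eta P_0$, so they converge in total variation by Scheff\'e's lemma. As $\eta\to0$, the observed part of this limit converges in total variation to $P^{\obs}$. This holds because $P^{\obs}$ has densities, and translations and dilations are continuous in $L^1$. A diagonal argument gives $Q_j\in\M$, with outcomes in $[0,1]$, such that $Q_j^{\obs}\to P^{\obs}$ in total variation and $\mu(Q_j)\to\mu(Q)$.

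Under $Q_j$, draw the treated outcomes from their actual conditional distribution given the pre-treatment outcomes. The distribution of the sample then converges in total variation to the actual one, and the corresponding effects $\ATT_j$ converge to $\E[Y_{it^*}\mid G_i=1]-\mu(Q)$. Hence $\Pr(\ATT_j\in\text{CI})\ge1-\alpha-o(1)$ under $P$. By the reverse Fatou lemma, with probability at least $1-\alpha$ the interval contains infinitely many $\ATT_j$. Since it is closed, it then contains their limit. This proves the claim, and it remains to find $Q$ with $\mu(Q)=x$.

\step{Cases (a) and (b):}
Let $z\in[0,1]$. In case (a), let $v_c=z\ind{*\preceq c}$, and take the maximum of $P$ and $v$. This is in $\Mb$ by Lemmas~\ref{lem:ops} and~\ref{lem:det}, and it leaves all observed outcomes unchanged. Its counterfactual mean $\E_*[\max\{Y,z\}]$ moves continuously from $\mu(P)$ to 1. In case (b), let $v_c=z$ if $c\preceq *$ and $v_c=1$ otherwise, and take the minimum.

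\step{Case (c):}
For every cell $c'$, define distributions on $[0,1]$ by
\[
H^+_{c'}(y)=\max_{c\in\Ob:\,c'\preceq c}F_c(y),\qquad
H^-_{c'}(y)=\min_{c\in\Ob:\,c\preceq c'}F_c(y),\qquad y\in[0,1).
\]
Both collections satisfy the condition in part (i), and both equal $F_c$ on $\Ob$. Their means in the target cell are $\mu^+$ and $\mu^-$. Choose a convex combination $(H_c)$ whose target mean is $x$. By part (i), there are $R_j\in\M$ with cell distributions $H_c^j\to H_c$.

By Sklar's theorem, $P_g$ is the distribution of $\big(F_{(g,t)}^{-1}(V_{gt})\big)_{t\le T}$ for some vector $V_g$ with uniform marginals. The population with outcomes $(H^j_{(g,t)})^{-1}(V_{gt})$ has the cell distributions of $R_j$, so it belongs to $\M$. These outcomes converge almost surely to $H_{(g,t)}^{-1}(V_{gt})$. The limit is a population $Q\in\Mb$ with $Q^{\obs}=P^{\obs}$ and $\mu(Q)=x$.
\end{proof}

\subsection{Estimation and Inference Proofs}

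We write $F^m$ for the $m$-fold product of $F$. An \textit{upper set} in $\R^m$ is a Borel set with a nondecreasing indicator.

\begin{lemma}[The monotone affinity]\label{lem:affinity}
Let $\rho=\rho(F,H)$.
\begin{itemize}
\item[(i)] Every nondecreasing Borel $f:\R^m\to[0,1]$ satisfies $\E_{F^m}[f]-\E_{H^m}[f]\le\sqrt{1-\rho^{2m}}$.
\item[(ii)] For each $r>\rho$, there is an upper set $U\subseteq\R^m$ with $F^m(U)\ge1-r^m$ and $H^m(U)\le r^m$.
\item[(iii)] If $\Gamma$ is a stochastically increasing Markov kernel, then $\rho(F\Gamma,H\Gamma)\ge\rho$.
\end{itemize}
Moreover, $\dd(F,H)=0$ if and only if $F=H$.
\end{lemma}

\begin{proof}
Constant functions show that $\rho\le1$. For (i), we first show that
\begin{equation}\label{eq:tensor}
\E_{F^m}[1/\psi]\,\E_{H^m}[\psi]\ge\rho^{2m}
\end{equation}
for every nondecreasing Borel $\psi$ on $\R^m$ that is bounded away from 0 and $\infty$. The case $m=1$ is the definition. For $m>1$, let $\bar\psi(y)=\E_{H^{m-1}}[\psi(y,\cdot)]$, which is nondecreasing. By induction, $\E_{F^{m-1}}[1/\psi(y,\cdot)]\ge\rho^{2(m-1)}/\bar\psi(y)$. The left side of \eqref{eq:tensor} is thus at least $\rho^{2(m-1)}\E_F[1/\bar\psi]\,\E_H[\bar\psi]\ge\rho^{2m}$.

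Now let $U$ be an upper set with $p=F^m(U)>q=H^m(U)$. Apply \eqref{eq:tensor} to $\psi=1+\lambda\mathbf{1}_U$ and take the infimum over $\lambda\ge0$. This gives
\[
\rho^{2m}\le\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)^2\le1-(p-q)^2.
\]
For the second inequality, write $p=\sin^2a$ and $q=\sin^2b$ with $a,b\in[0,\pi/2]$. The middle term is $\cos^2(a-b)$, and $p-q=\sin(a-b)\sin(a+b)$. Writing $f=\int_0^1\ind{f>s}\,ds$ completes the proof of (i).

For (ii), choose $\psi$ close to the infimum and rescale it so that $\E_F[1/\psi]=\E_H[\psi]\le r$. Take $U=\{y:\prod_j\psi(y_j)>1\}$ and apply Markov's inequality to $\prod_j\psi(y_j)$ and to its reciprocal. For (iii), $\Gamma\psi$ is nondecreasing, and $\Gamma(1/\psi)\ge1/\Gamma\psi$ by Jensen's inequality.

Finally, $\rho(F,F)=1$ by the Cauchy--Schwarz inequality. If $\dd(F,H)=0$, then (i) with $m=1$, applied in both directions to indicators of half-lines, gives $F=H$.
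\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:close}}]
We take the three parts in order.

\step{(i) Bias of the nearest cell:}
Integrate $e_t$ out of $f$, and apply Lemma~\ref{lem:affinity}(i) in both directions. The difference in means is at most $\sqrt{1-e^{-2m\delta^2}}\le\sqrt{2m}\,\delta$.

\step{(ii) Lower bound on the risk:}
Take $r>e^{-\delta^2}$. Call $c\in\Ob$ \textit{low} if $\rho(F_*,F_c)<r$, and \textit{high} otherwise. A high cell has $\rho(F_c,F_*)<r$. By Lemma~\ref{lem:affinity}(ii), there are upper sets $U_c$ with
\begin{equation}\label{eq:tests}
\begin{aligned}
&F_*^m(U_c)\ge1-r^m\ \text{ and }\ F_c^m(U_c)\le r^m&&\text{if $c$ is low},\\
&F_*^m(U_c)\le r^m\ \text{ and }\ F_c^m(U_c)\ge1-r^m&&\text{if $c$ is high}.
\end{aligned}
\end{equation}
Let $U=\bigcap_{c\text{ low}}U_c$ and $U'=\bigcup_{c\text{ high}}U_c$. The nondecreasing functions $\mathbf{1}_{U'}$ and $\mathbf{1}_{U\cup U'}$ define two members of $\mathcal{A}_m(P)$. They differ exactly on $U\setminus U'$. This set has probability at least $1-Kr^m$ in the target cell and at most $r^m$ in each observed cell.

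Generate the two samples from the same underlying draws, with treated outcomes equal to zero. The samples coincide with probability at least $1-nTr^m$. When they do, the two errors of $\widehat\mu$ sum to at least $1-Kr^m$. One of the two risks is therefore at least $\frac12(1-(K+nT)r^m)$. Now let $r\downarrow e^{-\delta^2}$.

\step{(iii) Exact observational equivalence:}
Put $\delta_1=\min\{\delta,1\}>0$, $r=e^{-\delta_1^2/2}$ and $m_1=\lceil3/\delta_1^2\rceil$, so that $r^{m_1}\le1/4$. Take upper sets $U_c\subseteq\R^{m_1}$ as in \eqref{eq:tests}. For every cell $c'$, let $x^{c'}\in[0,1]^{\Ob}$ have entries $x_c^{c'}=F_{c'}^{m_1}(U_c)$. Then $|x_c^*-x_c^c|\ge1/2$ for $c\in\Ob$. The polynomial
\[
\pi(x)=\prod_{c\in\Ob}(x_c-x_c^c)=\sum_{E\subseteq\Ob}\pi_E\prod_{c\in E}x_c
\]
satisfies $|\pi_E|\le1$, $\pi(x^c)=0$ for all $c\in\Ob$, and $|\pi(x^*)|\ge2^{-K}$.

We next construct weights with equal power sums, as in the Prouhet--Tarry--Escott problem. The map $a\mapsto\big(\sum_ja_j,\sum_ja_j^2,\ldots,\sum_ja_j^T\big)$ on $(0,1/T)^T$ has a nonsingular Jacobian wherever the $a_j$ are distinct. By the inverse function theorem, there are $\eta>0$, depending only on $T$, and a curve $a:[-\eta,\eta]\to(0,1/T)^T$ such that
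\begin{equation}\label{eq:power}
\sum_ja_j(s)=\sum_ja_j(0)+s,\qquad \sum_ja_j(s)^k=\sum_ja_j(0)^k\quad\text{for }k=2,\ldots,T.
\end{equation}

For each $E\subseteq\Ob$, $j\le T$ and $c\in E$, take a new block of $m_1$ units. Let $V_t^{E,j}$ indicate that, for every $c\in E$, the period $t$ outcomes of the corresponding block lie in $U_c$. The processes $V^{E,j}$ are independent within each group, their distributions do not depend on $j$, and their mean in cell $c'$ is $\prod_{c\in E}x_c^{c'}$. For $s\in\{0,\eta\}$, define
\[
W_t(s)=2^{-K}\sum_{E\subseteq\Ob}\ \sum_{j=1}^Ta_j(s\pi_E)\,V_t^{E,j}\in[0,1].
\]
This is nondecreasing in the units' outcomes.

Joint cumulants are multilinear and add over independent processes. For a set $I$ of periods, the joint cumulant of $(W_t(s))_{t\in I}$ in group $g$ is therefore
\[
2^{-K|I|}\sum_{E\subseteq\Ob}\Big(\sum_ja_j(s\pi_E)^{|I|}\Big)\kappa_{g,I}^E,
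\]
where $\kappa^E_{g,I}$ is the joint cumulant of $(V_t^{E,1})_{t\in I}$ in that group. By \eqref{eq:power}, this does not depend on $s$ when $|I|\ge2$. The mean in cell $c'$ changes with $s$ by $2^{-K}s\,\pi(x^{c'})$, which is zero in every observed cell. Each moment $\E[\prod_{t\in I}W_t(s)\mid G=g]$ is a polynomial in the joint cumulants of subsets of $I$. It is therefore free of $s$ whenever $g$ is observed in all periods in $I$.

Let $Z_t(s)=\ind{e_t\le W_t(s)}$, with $e_t$ iid uniform on $[0,1]$. The two binary populations $Z(0)$ and $Z(\eta)$ have the same observed distribution, and their counterfactual means differ by at least $\gamma=4^{-K}\eta$. In each, average $m_2=\lceil2\gamma^{-2}\log(2/\epsilon)\rceil$ independent copies and record whether the average exceeds the midpoint of these two means. The observed distributions remain equal. By Hoeffding's inequality, one counterfactual mean is now at most $\epsilon/2$ and the other is at least $1-\epsilon/2$. The construction uses at most $2^KTKm_1m_2\le C\log(2/\epsilon)/\delta_1^2$ units, and any further units can be ignored.
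\end{proof}

\subsection{Proofs for the Extensions}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:strict}}]
Take $k$ from Lemma~\ref{lem:sep}. Put $p_c=\E_c[k]$ and $\gamma=\frac13\min_{c\in\Ob}|p_c-p_*|$, and fix $\epsilon\in(0,1/2)$. Choose continuous, strictly increasing $\varphi,\varphi':\R\to(0,1)$ that agree outside $(p_*-2\gamma,p_*+2\gamma)$ and satisfy $\varphi(p_*+\gamma)<\epsilon$ and $\varphi'(p_*-\gamma)>1-\epsilon$. Apply each to the average of $k(Y_t)$ over $2^j$ independent units. Both resulting populations are in $\M$.

As $j\to\infty$, the average in each cell $c$ lies within $\gamma$ of $p_c$ with probability tending to one. Samples generated from the same draws therefore coincide with probability tending to one, while the counterfactual means differ by at least $1-2\epsilon-o(1)$. As in the proof of Theorem~\ref{thm:close}(ii), one of the two risks is at least $1/2-\epsilon-o(1)$. Since $\epsilon$ is arbitrary, the result follows.
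\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:affine}}]
Part (ii) is obtained by applying part (i) twice.

\step{(i) Affine combinations:}
Let $\Ob'=\{(g,t^*):g\in\Gb\}$ if $\M$ allows time effects, and let $\Ob'=\Ob$ otherwise. Suppose that $F_*$ is not an affine combination of $\{F_c:c\in\Ob'\}$. Then $1-F_*$ is not a linear combination of the functions $1-F_c$, because letting $y\to-\infty$ would force the weights to sum to one. By finite-dimensional linear algebra, there is a finite sum $u(y)=\sum_iw_i\ind{y>y_i}$ with $\E_*[u]=1$ and $\E_c[u]=0$ for all $c\in\Ob'$. For small $\eta>0$ and $|s|\le\eta$, the function
\[
k_s(y)=\tfrac12+\sum_i(\eta|w_i|+sw_i)\ind{y>y_i}
\]
is nondecreasing with values in $[1/2,3/4]$. The populations with outcomes $\ind{\Phi^{-1}(k_s(Y_t))+e_t>0}$ are in $\M$. Their distributions in the cells of $\Ob'$ do not depend on $s$, while their counterfactual means cover an interval.

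If $\M$ does not allow time effects, it is marginal, and we can make these outcomes serially independent without leaving $\M$. If it allows time effects, first recode by $\Phi$, add one in period $t^*$, and replace each $y_i$ by $\Phi(y_i)+1$. The binary outcomes in all other periods are then independent fair coins. In either case the observed distribution does not depend on $s$, which contradicts the assumption that $\M$ is identifying.

\step{(ii) Pairs:}
Let $F_1,\ldots,F_J$ be the distinct observed distributions. By (i), $F_*=\sum_ja_jF_j$ with $\sum_ja_j=1$. Partition $\R$ into finitely many intervals such that the vectors $v_1,\ldots,v_J$ of their probabilities under $F_1,\ldots,F_J$ remain linearly independent. Let $\varphi$ equal $3^i$ on the $i$th interval from the left. The sum $\varphi(Y)+\varphi(Y')$ reveals the unordered pair of intervals. Applying (i) to $\varphi(P)\oplus\varphi(P)$ therefore gives weights $b_j$ with
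\[
\Big(\sum_ja_jv_j\Big)\Big(\sum_ja_jv_j\Big)^{\top}=\sum_jb_jv_jv_j^{\top}.
\]
The matrices $v_jv_k^{\top}$ are linearly independent, so $a_ja_k=0$ for $j\ne k$. Exactly one $a_j$ is then nonzero, and it equals one.
\end{proof}

\end{document}
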